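\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),leftmargin=2.5em,itemsep=1pt,topsep=3pt}

\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\conv}{conv}

\title[Cyclic dilations as Calder\'on products]{Cyclic dilations of operator-valued measures as Calder\'on products}
\author{Claude}
\date{Autonomous unpublished manuscript}

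\begin{document}

\begin{abstract}
Freeman, Hu, Liu and Shen proved that a cyclic dilation of an operator-valued measure, when one exists, can be chosen to inherit reflexivity, the absence of $\ell_1$, or the absence of $c_0$ from the underlying Banach space. We give a short proof with explicit dilation spaces. Cyclicity splits the scalar densities of the measure into two factors. Each factor defines a function norm, and the reflexive dilation is the geometric mean of one norm and the dual of the other. The proof needs no weak compactness argument, and the dilation has optimal constants. We also give short proofs of the other two main theorems of the same authors, on James-type characterizations and on continuous Schauder frames.
\end{abstract}

\maketitle

\section{Introduction}

A dilation replaces an operator-valued measure by a projection-valued one on a larger space. Naimark's theorem does this for positive measures on Hilbert space, and Han, Larson, Liu and Liu~\cite{HLLL} did it for arbitrary measures on Banach spaces. The larger space may have much worse geometry than the original one. Freeman, Hu, Liu and Shen~\cite{FHLS} recently showed that several geometric properties can be retained when there is a cyclic dilation. We give simpler proofs of their three main theorems, at full strength and without using any result of~\cite{FHLS}. The principal change is a different construction for the dilation theorem, Theorem~\ref{B} below.

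Let $X\neq\{0\}$ be a real Banach space and $(\Omega,\Sigma)$ a measurable space. An \emph{operator-valued measure} (OVM) is a map $\mu\colon\Sigma\to\cB(X)$ that is countably additive in the strong operator topology. We always assume $\mu(\Omega)=I_X$. A \emph{projection-valued measure} (PVM) is an OVM $P$ with $P(D\cap E)=P(D)P(E)$. It is \emph{finitely generated} if there are $u_1,\dots,u_r$ such that the vectors $P(E)u_j$ span a dense subspace, and \emph{cyclic} if one can take $r=1$. A \emph{dilation} $(Z,P,S,T)$ of $\mu$ is a PVM $P$ on a Banach space $Z$, with bounded operators $T\colon X\to Z$ and $S\colon Z\to X$ satisfying
\[
\mu(E)=SP(E)T\qquad(E\in\Sigma).
\]
It is cyclic if $P$ is.

The first theorem extends the work of James on unconditional bases. Earlier extensions are due to Kitover and Orhon~\cite{KO1,KO2} for Banach $C(K)$-modules and to Eisner and Freeman~\cite{EF} for continuous frames. A PVM $P$ on $X$ is \emph{shrinking} if $P(\cdot)^*$ is strongly countably additive. It is \emph{boundedly complete} if $\sum_nz_n$ converges whenever its partial sums are bounded and $z_n\in P(E_n)X$ for disjoint sets $E_n$. The \emph{normal part} $\cN_P$ is the set of $\xi\in X^{**}$ such that $\xi(P(\cdot)^*f)$ is countably additive for all $f\in X^*$. The \emph{localization condition} reads
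\begin{equation*}\tag{L}\label{L}
\text{each $\xi\in\cN_P$ admits sets $E_n\uparrow\Omega$ with $P(E_n)^{**}\xi\in X$ for all $n$.}
\end{equation*}

\begin{maintheorem}[{\cite[Theorem~1]{FHLS}}]\label{A}
The following hold for every PVM $P$ on $X$ with~\eqref{L}.
\begin{enumerate}
\item $P$ is shrinking $\iff$ $\ell_1\not\hookrightarrow X$ $\iff$ $\cN_P=X^{**}$.
\item $P$ is boundedly complete $\iff$ $c_0\not\hookrightarrow X$ $\iff$ $X$ is weakly sequentially complete $\iff$ $\cN_P=X$.
\item $P$ is shrinking and boundedly complete $\iff$ $X$ is reflexive.
\end{enumerate}
Every finitely generated PVM, hence every cyclic one, satisfies~\eqref{L}.
\end{maintheorem}

Most of the work lies in the last sentence. In~\cite{FHLS} it follows from a three-space property, which is proved with a projection on $X^{**}$ built from the Yosida--Hewitt decomposition. We obtain it from a lemma of linear algebra. The remaining implications are short, and for them we mostly follow~\cite{FHLS}.

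\begin{maintheorem}[{\cite[Theorem~2]{FHLS}}]\label{B}
Suppose that an OVM $\mu$ on $X$ has a cyclic dilation. Then it has a cyclic dilation $(Z,P,S,T)$ such that
\begin{enumerate}
\item $\ell_1\not\hookrightarrow Z$ and $P$ is shrinking, if and only if $\ell_1\not\hookrightarrow X$;
\item $Z$ is a KB-space and $P$ is boundedly complete, if and only if $c_0\not\hookrightarrow X$;
\item $Z$ is reflexive, if and only if $X$ is reflexive.
\end{enumerate}
In all three cases one can take for $Z$ an order-continuous K\"othe function space.
\end{maintheorem}

The proof in~\cite{FHLS} combines Rosenthal's $\ell_1$ theorem, a theorem on solid hulls of weakly precompact sets, a theorem on copies of $c_0$ in $L_1$ of a vector measure, and the Davis--Figiel--Johnson--Pe\l czy\'nski construction~\cite{DFJP}, including its versions for lattices and for weakly precompact sets. We use none of these. Cyclicity gives a formula $f(\mu(E)x)=\int_EAx\,Bf\rmd\lambda$, and we put
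\[
\norm h_F=\sup_{\norm f\le1}\int\abs{h\,Bf}\rmd\lambda,\qquad
\norm h_G=\sup_{\norm x\le1}\int\abs{h\,Ax}\rmd\lambda.
\]
The space in (2) is $F$. The space in (3) is the Calder\'on product $F^{1/2}(G^\times)^{1/2}$, and for (1) we replace $F$ in this product by its order-continuous part. The geometry is read off by computing the dual.

The ingredients of this construction have a history. The spaces $F$ and $G^\times$ are analogues of the minimal and maximal associated spaces of a Schauder frame, introduced by Casazza, Han and Larson~\cite{CHL} and by Liu~\cite{Liu}. The product is due to Calder\'on~\cite{Cal}. Its duality, and its use as a source of reflexive lattices, are due to Lozanovskii~\cite{Loz64,Loz69}. We prove the easy case of the duality that we need. It is also known that a reflexive complemented subspace of a Banach lattice is complemented in a reflexive lattice; see~\cite[Proposition~5.2]{HT}. Our contribution is to apply the product to the two extreme associated norms, which gives Theorem~\ref{B} directly.

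We say that $\mu$ is \emph{induced by a continuous Schauder frame} over a measure $\eta$ on $\Sigma$ if there are a weakly measurable map $t\mapsto x_t\in X$ and a weak-star measurable map $t\mapsto f_t\in X^*$ with
\[
f(\mu(E)x)=\int_Ef_t(x)f(x_t)\rmd\eta(t)\qquad(E\in\Sigma,\ x\in X,\ f\in X^*).
\]
Let $\abs\mu$ denote the variation of $\mu$ in the operator norm.

\begin{maintheorem}[{\cite[Theorems~3 and~5.6]{FHLS}}]\label{C}
Suppose that $X$ is separable and $c_0\not\hookrightarrow X$. An OVM $\mu$ on $X$ is induced by a continuous Schauder frame over some $\sigma$-finite measure if and only if $\mu$ has a cyclic dilation and $\abs\mu$ is $\sigma$-finite. The frame can then be taken over $\abs\mu$, with $\norm{x_t}\norm{f_t}=1$ a.e. Both of its maps are strongly measurable when $X^*$ is separable.
\end{maintheorem}

In~\cite{FHLS}, the frame is found by proving that $X$ has the Radon--Nikod\'ym property, taking an operator-valued density, showing that it has rank one, and selecting its factors measurably. We obtain $f_t$ from $A$ and $x_t$ from $B$. We keep from~\cite[Proposition~5.5]{FHLS} the idea of summing densities by the Bessaga--Pe\l czy\'nski theorem.

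Section~2 treats localization, and Section~3 completes Theorem~\ref{A}. Section~4 proves Theorem~\ref{B}; from the earlier sections it uses only the densities~\eqref{density} and Lemma~\ref{nol1}. Section~5 proves Theorem~\ref{C}.

\medskip
\textbf{Notation and standard facts.} We regard $X$ as a subspace of $X^{**}$, write $B_X$ for its unit ball, and write $Y\hookrightarrow X$ if $Y$ embeds isomorphically in $X$. A \emph{K\"othe space} over a finite measure $\lambda$ is an ideal of $L_0(\lambda)$ that has a complete lattice norm and contains a strictly positive function. Its K\"othe dual $V^\times$ has the norm $\sup_{h\in B_V}\int\abs{gh}\rmd\lambda$. A \emph{KB-space} is a Banach lattice whose norm-bounded increasing positive sequences converge. For an OVM $\mu$, the uniform boundedness principle gives
\[
K_\mu:=\sup_{x\in B_X,\ f\in B_{X^*}}\abs{f\mu(\cdot)x}(\Omega)=\sup\Big\|\sum_j\pm\mu(E_j)\Big\|<\infty,
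\]
where the second supremum is over finite disjoint families and all signs. We use the following textbook facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{BP} (Bessaga--Pe\l czy\'nski~\cite{BP}.) If $c_0\not\hookrightarrow X$ and the sums $\sum_{n\le N}\pm x_n$ are bounded uniformly in $N$ and the signs, then $\sum_nx_n$ converges. If $\ell_1\not\hookrightarrow X$, then $c_0\not\hookrightarrow X^*$.
\item\label{VM} (\cite[Chapters~I and~IX]{DU}.) Let $m\colon\Sigma\to X$ be countably additive. If $E_n\downarrow\varnothing$, then $\sup_{f\in B_{X^*}}\abs{fm}(E_n)\to0$. There is $f\in X^*$ such that $m$ vanishes on all $\abs{fm}$-null sets (Rybakov).
\item\label{KS} (\cite[Section~1.b]{LT}, \cite[Chapter~15]{Z}.) If $V$ is a K\"othe space, so is $V^\times$. The space $V$ is order continuous exactly when $\norm{h\1_{E_n}}\to0$ for all $h\in V$ and $E_n\downarrow\varnothing$; one may use disjoint sequences $(E_n)$ instead. In that case dominated a.e.\ convergence implies norm convergence, and $V^*=V^\times$.
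\end{enumerate}

\section{Normal parts and localization}

Let $P$ be a PVM on a Banach space $Y$, generated by $u_1,\dots,u_r$. By~\ref{VM}, choose $g_j\in Y^*$ so that all the measures $P(\cdot)u_j$ vanish on the null sets of
\[
\lambda=\sum_{j=1}^r\abs{g_jP(\cdot)u_j}.
\]
Then $P$ vanishes on these sets too, so $\pi(a)=\int a\rmd P$ is defined for $a\in L_\infty(\lambda)$. For $\xi\in\cN_P$ and $g\in Y^*$, define $[\xi,g]\in L_1(\lambda)$ by
\begin{equation}\label{density}
\xi(P(E)^*g)=\int_E[\xi,g]\rmd\lambda\qquad(E\in\Sigma).
\end{equation}
This is a bilinear map of norm at most $K_P$, and $Y\subseteq\cN_P$. We have $[\xi,\pi(a)^*g]=a[\xi,g]$, and $[\pi(a)y,g]=a[y,g]$ for $y\in Y$. Both identities hold for indicators $a$ by multiplicativity of $P$, and extend by linearity and uniform approximation.

A linear functional that vanishes on the common kernel of finitely many others is a combination of them. The usual proof also works for measurable coefficients; see~\cite{GS} for linear algebra of this kind.

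\begin{lemma}\label{kernel}
Let $M$ be an $L_\infty(\lambda)$-module, and let $\varphi,\varphi_1,\dots,\varphi_r\colon M\to L_0(\lambda)$ be module maps with $\bigcap_j\ker\varphi_j\subseteq\ker\varphi$. Then $\varphi=\sum_jh_j\varphi_j$ for some $h_j\in L_0(\lambda)$.
\end{lemma}

\begin{proof}
Let $r=1$. For $v,w\in M$ and $c=(1+\abs{\varphi_1(v)}+\abs{\varphi_1(w)})^{-1}$, the element $(c\varphi_1(w))v-(c\varphi_1(v))w$ lies in $\ker\varphi_1$. Hence
\[
\varphi_1(w)\varphi(v)=\varphi_1(v)\varphi(w).
\]
Take a maximal disjoint family of sets $D_n$ of positive measure, each contained in $\{\varphi_1(w_n)\ne0\}$ for some $w_n\in M$. It is countable; let $D$ be its union. Put $h_1=\varphi(w_n)/\varphi_1(w_n)$ on $D_n$ and $h_1=0$ off $D$. Then $\varphi(v)=h_1\varphi_1(v)$ on $D$. Off $D$ both sides vanish, because $\1_{\Omega\setminus D}v\in\ker\varphi_1$ by maximality.

For $r>1$, induction applied to the module $\ker\varphi_r$ gives $h_1,\dots,h_{r-1}$ such that $\varphi-\sum_{j<r}h_j\varphi_j$ vanishes on $\ker\varphi_r$. Apply the case $r=1$ to this map.
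\end{proof}

\begin{proposition}\label{local}
Every finitely generated PVM satisfies~\eqref{L}.
\end{proposition}

\begin{proof}
Make $Y^*$ a module through $\pi(\cdot)^*$, and let $\xi\in\cN_P$. If $[u_j,g]=0$ for all $j$, then $g$ annihilates every $P(E)u_j$, so $g=0$. Lemma~\ref{kernel} therefore gives real-valued measurable functions $h_j$ with $[\xi,g]=\sum_jh_j[u_j,g]$ for all $g$. Integration over $E_n=\{\sum_j\abs{h_j}\le n\}$ yields
\[
P(E_n)^{**}\xi=\sum_{j=1}^r\pi(h_j\1_{E_n})u_j\in Y.\qedhere
\]
\end{proof}

\section{James-type theorems}

We first recall the elementary direction of the Odell--Rosenthal theorem~\cite{OR}.

\begin{lemma}\label{nol1}
If every element of $X^{**}$ is the weak-star limit of a sequence in $X$, then $\ell_1\not\hookrightarrow X$.
\end{lemma}

\begin{proof}
Suppose that $(e_k)\subseteq X$ is equivalent to the basis of $\ell_1$. Let $\xi$ be a weak-star cluster point of $(e_k)$, and choose $x_i\in X$ with $x_i\to\xi$ weak-star. For every $N$, zero lies in the weak closure of $\{e_k-x_i:i,k\ge N\}$. By Mazur's theorem there are $k_1<k_2<\cdots$ and vectors $y_n\in\conv\{e_k:k_n\le k<k_{n+1}\}$ within $1/n$ of $\conv\{x_i:i\ge k_n\}$. Thus $y_n\to\xi$ weak-star. But some $f\in X^*$ satisfies $f(e_k)=(-1)^n$ whenever $k_n\le k<k_{n+1}$, and then $f(y_n)=(-1)^n$ diverges.
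\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The last assertion is Proposition~\ref{local}. Assume~\eqref{L}. By normality, each $\xi\in\cN_P$ is the weak-star limit of the bounded sequence $\xi_n=P(E_n)^{**}\xi\in X$.

(1) If $P$ is shrinking, then $\cN_P=X^{**}$ by definition. This equality implies $\ell_1\not\hookrightarrow X$ by Lemma~\ref{nol1}. If $\ell_1\not\hookrightarrow X$, $f\in X^*$, and the sets $D_n$ are disjoint, then $\sum_nP(D_n)^*f$ converges in norm by~\ref{BP}. Its sum is its weak-star sum $P(\bigcup_nD_n)^*f$, so $P$ is shrinking.

(2) If $P$ is boundedly complete, then $(\xi_n)$ converges in norm, since $\xi_{n+1}-\xi_n\in P(E_{n+1}\setminus E_n)X$. Hence $\cN_P=X$. Setwise limits of sequences of finite signed measures are countably additive by Nikod\'ym's theorem~\cite[Chapter~I]{DU}. So the limit in $X^{**}$ of a weakly Cauchy sequence is normal, and $\cN_P=X$ implies weak sequential completeness. That in turn excludes $c_0$. Finally, let $c_0\not\hookrightarrow X$, and let $z_n\in P(D_n)X$ for disjoint $D_n$. Since $\norm{\sum_{n\le N}\pm z_n}\le K_P\norm{\sum_{n\le N}z_n}$, bounded completeness follows from~\ref{BP}.

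(3) Combine (1) and (2) with $X\subseteq\cN_P\subseteq X^{**}$.
\end{proof}

\section{Geometric dilations as Calder\'on products}

\subsection{Factorizations and their function norms}

\begin{definition}
A \emph{factorization} of an OVM $\mu$ consists of a finite positive measure $\lambda$, bounded operators $A\colon X\to L_1(\lambda)$ and $B\colon X^*\to L_1(\lambda)$, and a countably additive measure $m\colon\Sigma\to X$, such that every product $Ax\,Bf$ is integrable and
\begin{equation}\label{factor}
f(\mu(E)x)=\int_EAx\,Bf\rmd\lambda,\qquad f(m(E))=\int_EBf\rmd\lambda.
\end{equation}
\end{definition}

\begin{lemma}\label{cyclic}
An OVM with a cyclic dilation has a factorization.
\end{lemma}

\begin{proof}
Let $(Y,P,S,T)$ be a dilation with cyclic vector $u$. Use~\eqref{density} with $\lambda=\abs{g_1P(\cdot)u}$, so that $s=[u,g_1]$ satisfies $s^2=1$. The identity
\[
[y,g]=s\,[y,g_1]\,[u,g]\qquad(g\in Y^*)
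\]
holds for $y=P(E)u$. Both sides are linear in $y$ and continuous for convergence in measure, so it holds for all $y\in Y$. Put $Ax=s[Tx,g_1]$, $Bf=[u,S^*f]$ and $m(E)=SP(E)u$.
\end{proof}

Fix a factorization. Modulo null sets, there is a largest set on which every $Ax$ vanishes a.e., and a largest set on which every $Bf$ does. Restricting $\lambda$ and $m$ to the complement of their union preserves~\eqref{factor}. \emph{From now on we assume that both sets are null.} Then
\[
\norm h_F=\sup_{f\in B_{X^*}}\int\abs{h\,Bf}\rmd\lambda\qquad\text{and}\qquad
\norm h_G=\sup_{x\in B_X}\int\abs{h\,Ax}\rmd\lambda
\]
are norms on the spaces $F,G\subseteq L_0(\lambda)$ where they are finite. Both spaces contain $\1$. By monotone convergence they have the Fatou property: a norm-bounded increasing positive sequence has its supremum in the space, and the norms converge to the norm of the supremum. In particular they are complete, hence K\"othe spaces. The definitions give
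\begin{equation}\label{bounds}
\begin{aligned}
\norm{Ax}_F&\le K_\mu\norm x,&\qquad\norm{Ax}_{G^\times}&\le\norm x,\\
\norm{Bf}_G&\le K_\mu\norm f,&\norm{Bf}_{F^\times}&\le\norm f.
\end{aligned}
\end{equation}
The right column shows that $\norm h_{G^{\times\times}}\ge\norm h_G$ and $\norm h_{F^{\times\times}}\ge\norm h_F$ for all measurable $h$. The opposite inequalities always hold, so
\begin{equation}\label{perfect}
F^{\times\times}=F\qquad\text{and}\qquad G^{\times\times}=G.
\end{equation}
Let $F_0$ be the closed ideal of those $h\in F$ with $\norm{h\1_{E_n}}_F\to0$ whenever $E_n\downarrow\varnothing$. By~\ref{VM}, applied to $m$ and to $\mu(\cdot)x$, it contains $\1$ and every $Ax$. Thus $F_0$ is an order-continuous K\"othe space.

\begin{lemma}\label{admissible}
Let $Z$ be an order-continuous K\"othe space for which $A\colon X\to Z$ and $B\colon X^*\to Z^\times$ are bounded. Then
\[
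P(E)h=\1_Eh,\qquad T=A,\qquad f(Sh)=\int h\,Bf\rmd\lambda
\]
define a cyclic dilation of $\mu$ on $Z$. In particular, this applies to $Z=F_0$.
\end{lemma}

\begin{proof}
Order continuity makes $P$ a PVM. The last formula defines a bounded operator $S\colon Z\to X^{**}$, which sends each simple function $a\in Z$ to $\int a\rmd m\in X$. These functions are dense by dominated convergence, so $S(Z)\subseteq X$. Now~\eqref{factor} says that $SP(E)T=\mu(E)$. If $e\in Z$ is strictly positive, the products $ae$ with $a$ simple are also dense by dominated convergence, so $e$ is cyclic. For $Z=F_0$, the hypothesis follows from~\eqref{bounds}.
\end{proof}

The geometry of $X$ enters only through the next lemma. In the language of vector integration, $F=L_1^w(m)$ and $F_0=L_1(m)$, and the first assertion goes back to Lewis~\cite{Lew}.

\begin{lemma}\label{oc}
If $c_0\not\hookrightarrow X$, then $F$ is order continuous, that is, $F=F_0$. If $\ell_1\not\hookrightarrow X$, then $G$ is order continuous.
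\end{lemma}

\begin{proof}
In the first case put $H=F$ and $Ua=\int a\rmd m\in X$. In the second put $H=G$ and $Ua=A^*a\in X^*$. In both cases $U$ maps the simple functions into a space with no copy of $c_0$, and
\[
\norm h_H=\sup\{\norm{Ua}:a\text{ simple},\ \abs a\le\abs h\}.
\]
Suppose that $h\in H$ and $\norm{h\1_{E_n}}_H>\varepsilon>0$ for a disjoint sequence $(E_n)$. Choose simple $a_n$ with $\abs{a_n}\le\abs h\1_{E_n}$ and $\norm{Ua_n}>\varepsilon$. Then $\norm{\sum_{n\le N}\pm Ua_n}\le\norm h_H$ although $\sum_nUa_n$ diverges, contrary to~\ref{BP}.
\end{proof}

\subsection{Calder\'on products}

For K\"othe spaces $V$ and $W$, let $V^{1/2}W^{1/2}$ be the space of measurable functions $h$ for which
\[
\norm h=\inf\big\{(\norm v_V\norm w_W)^{1/2}:h^2\le vw,\ v\in V_+,\ w\in W_+\big\}
\]
is finite. This is a K\"othe space~\cite{Cal}: one can rescale so that $\norm v_V=\norm w_W$, and then $(\sum_n\sqrt{v_nw_n})^2\le(\sum_nv_n)(\sum_nw_n)$ gives the triangle inequality and completeness. Since $\norm{h\1_E}^2\le\norm{v\1_E}_V\norm{w\1_E}_W$, \emph{the product is order continuous as soon as one factor is.}

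The following is a special case of Lozanovskii's duality theorem~\cite{Loz69}; see~\cite{Rei,Sch} for other treatments. It takes one application of the Hahn--Banach theorem.

\begin{lemma}\label{dual}
If $V$ or $W$ is order continuous, then
\[
(V^{1/2}W^{1/2})^*=(V^\times)^{1/2}(W^\times)^{1/2}
\]
isometrically, under the integral pairing.
\end{lemma}

\begin{proof}
By symmetry, let $V$ be order continuous. Then so is $Z=V^{1/2}W^{1/2}$, and $Z^*=Z^\times$. If $h^2\le vw$ and $g^2\le v'w'$ with nonnegative factors, then $(\int\abs{gh})^2\le\int vv'\int ww'$. Thus $(V^\times)^{1/2}(W^\times)^{1/2}\subseteq Z^\times$ contractively.

Conversely, let $0\le g\in B_{Z^\times}$, so that $2\int g\sqrt{vw}\le\norm v_V+\norm w_W$ for $v\in V_+$ and $w\in W_+$. For $y\in V$, put
\[
p(y)=\inf_{v\in V_+,\ w\in W_+}\Big(\norm{y+v}_V+\norm w_W-2\int g\sqrt{vw}\rmd\lambda\Big).
\]
Then $\abs{p(y)}\le\norm y_V$. Also $p$ is sublinear, because $(v,w)\mapsto\sqrt{vw}$ is positively homogeneous and superadditive. By the Hahn--Banach theorem and $V^*=V^\times$, some $v_0\in B_{V^\times}$ satisfies $\int yv_0\le p(y)$ for all $y$. Given $\varepsilon>0$, choose a strictly positive $v'\ge\abs{v_0}$ with $\norm{v'}_{V^\times}\le1+\varepsilon$. Taking $y=-v$, we obtain
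\begin{equation}\label{sandwich}
2\int g\sqrt{vw}\rmd\lambda\le\int vv'\rmd\lambda+\norm w_W\qquad(v\in V_+,\ w\in W_+).
\end{equation}
Fix $w\in W_+$. Since $V$ contains a strictly positive function, there are $D_n\uparrow\Omega$ such that $v=\1_{D_n}w(g/v')^2$ belongs to $V$. For this $v$, both integrals in~\eqref{sandwich} equal the finite number $\int_{D_n}wg^2/v'$, which is therefore at most $\norm w_W$. Letting $n\to\infty$ shows that $w'=g^2/v'$ lies in $B_{W^\times}$. As $g^2=v'w'$, the norm of $g$ in $(V^\times)^{1/2}(W^\times)^{1/2}$ is at most $(1+\varepsilon)^{1/2}$.
\end{proof}

\subsection{The dilations and their geometry}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $ST=I_X$, the space $X$ embeds in every dilation space. This proves necessity in all three cases. For sufficiency, take a factorization from Lemma~\ref{cyclic}.

If $c_0\not\hookrightarrow X$, then $F=F_0$ carries a cyclic dilation by Lemmas~\ref{oc} and~\ref{admissible}. It is order continuous and has the Fatou property, so it is a KB-space. For disjointly supported $z_n$, finite sums of the $z_n$ and of the $\abs{z_n}$ have the same norms, so the KB property makes $P$ boundedly complete. This proves (2).

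For (1) and (3), define $Z$ by the first formula below. It is order continuous because $F_0$ is, and Lemma~\ref{dual} and~\eqref{perfect} give the second formula:
\begin{equation}\label{Z}
Z=F_0^{1/2}(G^\times)^{1/2},\qquad Z^*=(F_0^\times)^{1/2}G^{1/2}.
\end{equation}
Writing $h^2=\abs h\cdot\abs h$, we see from~\eqref{bounds} that
\begin{equation}\label{norms}
\norm{Ax}_Z\le K_\mu^{1/2}\norm x\qquad\text{and}\qquad\norm{Bf}_{Z^*}\le K_\mu^{1/2}\norm f.
\end{equation}
Hence $Z$ carries a cyclic dilation by Lemma~\ref{admissible}.

If $\ell_1\not\hookrightarrow X$, then $G$ is order continuous by Lemma~\ref{oc}, and so is $Z^*$ by~\eqref{Z}. Since $P(E)^*$ is multiplication by $\1_E$, the measure $P$ is shrinking. Moreover $Z^{**}=Z^{\times\times}$. If $e\in Z$ is strictly positive, each $h\in Z^{\times\times}$ is the weak-star limit of the functions $h\1_{\{\abs h\le ne\}}\in Z$. Lemma~\ref{nol1} gives $\ell_1\not\hookrightarrow Z$, proving (1).

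If $X$ is reflexive, then $F_0=F$ and $G$ is order continuous. Applying Lemma~\ref{dual} to $Z^*$ and using~\eqref{perfect}, we get
\[
Z^{**}=(F^{\times\times})^{1/2}(G^\times)^{1/2}=Z.
\]
Both dualities are given by the integral pairing, so this identification is the canonical embedding. This proves (3).
\end{proof}

\begin{remark}
Every dilation by multiplication on a K\"othe space has $\norm S\norm T\ge K_\mu$, since multiplication by $\sum_j\pm\1_{E_j}$ is contractive for disjoint $E_j$. By~\eqref{norms}, the dilation~\eqref{Z} attains this bound.

For Lebesgue measure on $[0,1]$, viewed as an OVM on $\mathbb R$, take $A1=B1=\1$. Then $F=G=L_1$ and $Z=L_1^{1/2}L_\infty^{1/2}=L_2$. The general construction thus recovers the Hilbertian dilation in~\cite[Remark~4.14]{FHLS}.
\end{remark}

\section{Continuous Schauder frames}

A frame is essentially a factorization in which $A$ and $B$ are given pointwise, so Theorem~\ref{C} reduces to choosing pointwise versions of these two operators.

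\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $(x_t,f_t)$ induces $\mu$ over a $\sigma$-finite measure $\eta$. Since $X$ is separable, $\norm{x_t}$ and $\norm{f_t}$ are measurable in $t$, and $t\mapsto x_t$ is strongly measurable. We have
\begin{equation}\label{upper}
\abs\mu(E)\le\int_E\norm{x_t}\norm{f_t}\rmd\eta,
\end{equation}
so $\abs\mu$ is $\sigma$-finite. Choose a measurable $w$ with $0<w\le1$ and $\int w(1+\norm{x_t}+\norm{f_t})\rmd\eta<\infty$. Then
\[
\mathrm d\lambda=w^2\rmd\eta,\quad Ax(t)=\frac{f_t(x)}{w(t)},\quad Bf(t)=\frac{f(x_t)}{w(t)},\quad m(E)=\int_Ew(t)x_t\rmd\eta
\]
define a factorization. Its space $F_0$ carries a cyclic dilation by Lemma~\ref{admissible}.

Conversely, suppose that $\mu$ has a cyclic dilation and $\abs\mu$ is $\sigma$-finite. Take a factorization as in Section~4.1. Let $(d_i)$ be dense in $B_X$, let $(g_j)\subseteq B_{X^*}$ satisfy $\norm x=\sup_j\abs{g_j(x)}$ for all $x$, and put
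\[
\alpha=\sup_i\abs{Ad_i},\qquad\beta=\sup_j\abs{Bg_j}.
\]
Then $\abs{Ax}\le\norm x\alpha$ a.e. Also $\norm{m(E)}\le\int_E\beta\rmd\lambda$, whence $\abs{Bf}\le\norm f\beta$ a.e. Our convention on factorizations therefore gives $\alpha,\beta>0$ a.e. By~\eqref{factor}, $\int_E\abs{Ad_i\,Bg_j}\rmd\lambda\le\abs\mu(E)$ for every $E$. Splitting $E$ according to which of finitely many such products is largest, and passing to the limit, we obtain
\begin{equation}\label{lower}
\int_E\alpha\beta\rmd\lambda\le\abs\mu(E).
\end{equation}
Thus $\alpha$ and $\beta$ are finite a.e. Partition $\Omega$ into countably many sets $D_n$ on which both are essentially bounded.

\emph{The functionals.} Fix representatives of $Ax$ for $x$ in a countable dense rational subspace of $X$. For almost every $t$, the map $x\mapsto Ax(t)$ is rationally linear and bounded by $\alpha(t)\norm x$ on this subspace, so it extends to some $f_t\in X^*$. Put $f_t=0$ on the exceptional null set. By approximation, for each $x\in X$ the function $t\mapsto f_t(x)$ is measurable and equals $Ax$ a.e.

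\emph{The vectors.} The operator $\mu(D_n)$ factors through $L_2(D_n,\lambda)$: it is $x\mapsto Ax|_{D_n}$ followed by the continuous extension of $a\mapsto\int a\rmd m$. These maps are bounded because $\alpha$ and $\beta$ are essentially bounded on $D_n$. The Radon--Nikod\'ym theorem holds for Hilbert-valued measures of finite variation~\cite[Chapter~III]{DU}, and $\norm{m(E)}\le\int_E\beta\rmd\lambda$. Hence there are strongly measurable maps $y_n\colon\Omega\to X$ such that, for all $k$ and all measurable $E\subseteq D_k$,
\[
\int_Ey_n\rmd\lambda=\mu(D_n)m(E).
\]
Since $\norm{\sum_{n\le N}\pm\mu(D_n)}\le K_\mu$, testing against the $g_j$ gives
\[
\Big\|\sum_{n\le N}\pm y_n(t)\Big\|\le K_\mu\beta(t)
\]
for all $N$ and all signs, outside one null set. By~\ref{BP}, the series $x_t=\sum_ny_n(t)$ converges there; put $x_t=0$ on the null set. For $E\subseteq D_k$, dominated convergence gives
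\[
\int_Ex_t\rmd\lambda=\sum_n\mu(D_n)m(E)=m(E).
\]
So $f(x_t)=Bf(t)$ a.e.\ for each $f$, and~\eqref{factor} says that $(x_t,f_t)$ induces $\mu$ over $\lambda$.

Finally, $\norm{f_t}=\alpha(t)$ and $\norm{x_t}=\beta(t)$ a.e., so $\mathrm d\abs\mu=\alpha\beta\rmd\lambda$ by~\eqref{upper} and~\eqref{lower}. Dividing $x_t$ and $f_t$ by their norms gives the required frame over $\abs\mu$. If $X^*$ is separable, then $t\mapsto f_t$ is strongly measurable as well, because $t\mapsto\norm{f_t-g}$ is measurable for every $g\in X^*$.
\end{proof}

\end{document}
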